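\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Case}[1]{\smallskip\noindent \textbf{Case #1.}}

\begin{document}
\title[Stability and separation for the biharmonic equation]
{A short proof of stability and separation for the nonlinear biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karageorgis proved that the positive radial solutions of $\Delta^2\phi=\phi^p$ on $\R^n$ are linearly stable exactly
when $n\geq 13$ and $p$ is at least a critical value $p_c$, and that they are then strictly ordered. We derive the
stability, the instability and the ordering from one comparison lemma, which is proved with one explicit test function.
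The argument needs neither the Emden--Fowler transformation nor the known asymptotics of the solutions.
\end{abstract}
\maketitle

\section{Introduction}
Let $n>4$ and $p\geq p_n\equiv\frac{n+4}{n-4}$. This note concerns the equation
\begin{equation}\label{ee}
\Delta^2\phi=\phi^p \quad\text{in } \R^n,
\end{equation}
whose positive, radially symmetric $\mathcal{C}^4$ solutions we call \emph{regular}.\footnote{See \cite{Lin} and
\cite{GG} for their existence when $p=p_n$ and $p>p_n$, respectively. For $p=p_n$, the statement in \cite{Ka} also
allows translates of these solutions. Translation does not affect stability, so those are covered as well.}
Throughout, we write
\begin{equation*}
m=\frac{4}{p-1}, \qquad k=\frac{n-4}{2}, \qquad Q_4(a)=a(a+2)(n-2-a)(n-4-a).
\end{equation*}
Then $0<m\leq k$, $mp=m+4$ and $\Delta^2|x|^{-a}=Q_4(a)|x|^{-a-4}$ for $x\neq0$. In particular, \eqref{ee} has the
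singular solution
\begin{equation}\label{sing}
\Phi(x)=Q_4(m)^{\frac{1}{p-1}}\,|x|^{-m}.
\end{equation}

For the second-order equation $-\Delta\phi=\phi^p$, the same threshold decides whether radial solutions intersect
\cite{Wang} and whether they are linearly stable \cite{KaSt}. Karageorgis \cite{Ka} found a fourth-order counterpart.
A regular solution of \eqref{ee} is linearly stable precisely when
\begin{equation}\label{sc}
p\,Q_4(m)\leq Q_4(k)=\frac{n^2(n-4)^2}{16},
\end{equation}
and in that case its graph meets neither that of $\Phi$ nor that of another regular solution. Our purpose is to give a
simpler proof of both results.

The proof in \cite{Ka} rests on the theorem of Gazzola and Grunau \cite{GG} that $\phi/\Phi\to1$ at infinity when
$p>p_n$. It passes to Emden--Fowler variables, locates the roots of two characteristic quartics and integrates the
factored differential inequalities. The case $p=p_n$ takes a separate computation. Guo and Wei \cite{GW} also proved
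the ordering, and both they and the authors of \cite{FGK} showed that $\phi$ oscillates about $\Phi$ when $p>p_n$ and
\eqref{sc} fails. Instability without radial symmetry was obtained in \cite{DDWW} from a monotonicity formula. Chen,
Dupaigne and Ghergu \cite{CDG} treated Lane--Emden systems, with stability defined through positive supersolutions,
and their proof does not use \cite{GG}. For stability, they evaluate a Wronskian at a first critical point of the
difference from the singular solution. For instability, they follow the successive sign changes of the two components
of that difference, and then use a potential estimate and a blow-down.

We follow instead a scheme that is familiar for second-order equations. If a solution starts below a stable one and
later meets it, then their difference, cut off at its first zero, has negative energy. Hence stable solutions are
ordered, and they increase to a stable singular solution. See \cite[Lemma 2.2 and Theorem 1.8]{MN} for a recent
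account and \cite{HIK} for related fractional results. At fourth order, the obstacle is that the truncated difference
need not lie in $H^2$. We remove it by cutting the difference off at its \emph{global minimum} and subtracting the
minimum value. The result lies in $H^2$, and the subtracted constant has the favourable sign.

This choice of test function is the one ingredient that we have not seen elsewhere. Stability and convexity were used
in \cite{DDGM} to compare solutions of a biharmonic problem on a ball, given boundary data. Cutting off a single
radial solution at a critical point was used in \cite{FGK} to produce solutions of a Dirichlet problem.

Section \ref{cp} contains the comparison lemma. From it, we deduce the necessity of \eqref{sc} in section \ref{li} and
its sufficiency in section \ref{ls}. The two theorems of \cite{Ka} follow in section \ref{mr} as Theorems \ref{main}
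and \ref{sep}. The only results we quote are Rellich's inequality and Weyl's theorem on the essential spectrum.

\section{A comparison lemma}\label{cp}
Our aim here is Lemma \ref{comp}, which says that a stable solution stays above every regular solution that starts
below it. Let $u$ be a regular solution or the singular solution $\Phi$. We call $u$ \emph{linearly stable} if
\begin{equation}\label{stab}
\int_{\R^n}(\Delta\zeta)^2\,dx\geq p\int_{\R^n}u^{p-1}\zeta^2\,dx \qquad\text{for all }\zeta\in H^2(\R^n),
\end{equation}
and \emph{linearly unstable} otherwise. We regard radial functions as functions of $r=|x|$, and $B_R$ denotes the ball
$|x|<R$.

All we need to know at infinity is the following standard fact. We include a proof, using the test function method of
\cite{MP}.

\begin{lemma}\label{decay}
Every regular solution $\phi$ tends to zero at infinity.
\end{lemma}

\begin{proof}
If $f$ is radial and $\Delta f=r^{1-n}(r^{n-1}f')'$ does not change sign for large $r$, then $r^{n-1}f'$ is eventually
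monotone. Hence $f$ is eventually monotone too, and does not change sign for large $r$. Applying this to
$f=\Delta\phi$ and then to $f=\phi$, we see that $\phi$ has a limit in $[0,\infty]$.

Fix $\psi\in\mathcal{C}_c^\infty(B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_1$, and let $\psi_R(x)=\psi(x/R)$.
Since $|\Delta^2(\psi_R^{m+4})|\leq CR^{-4}\psi_R^m$ and $mp=m+4$, equation \eqref{ee} and H\"older's inequality give
\begin{equation*}
I\equiv\int(\phi\psi_R^m)^p=\int\phi\,\Delta^2(\psi_R^{m+4})\leq CR^{-4}\int\phi\psi_R^m
\leq CR^{-4+n(1-1/p)}I^{1/p}.
\end{equation*}
Thus $I\leq CR^{n-mp}$. The average of $\phi^p$ over $B_R$ therefore tends to zero, so the limit is zero.
\end{proof}

By Weyl's theorem, adding a bounded potential that vanishes at infinity to $\Delta^2$ leaves the essential spectrum
equal to $[0,\infty)$. So our terminology agrees with that of \cite{Ka}: the operator $\Delta^2-p\phi^{p-1}$ has no
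negative spectrum if $\phi$ is linearly stable, and it has a negative eigenvalue otherwise.

\begin{lemma}\label{comp}
Let $v$ be a regular solution. Suppose either that $u$ is a regular solution with $u(0)>v(0)$, or that $u=\Phi$ and
$m<k$. If $u$ is linearly stable, then $u(r)>v(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
Suppose not. The difference $w=u-v$ is positive near the origin and tends to zero at infinity, so it attains a global
minimum $w(\rho)\leq0$ at some $\rho>0$. Define
\begin{equation*}
\zeta=\begin{cases} w-w(\rho) &\text{in } B_\rho,\\ 0 &\text{outside } B_\rho.\end{cases}
\end{equation*}
In $B_\rho$, we have both $\zeta\geq0$ and $\zeta\geq w$. Since $\zeta(\rho)=\zeta'(\rho)=0$, the function $\zeta$ lies
in $H^2(\R^n)$, and Green's formula gives
\begin{equation}\label{green}
\int_{\R^n}(\Delta\zeta)^2\,dx=\int_{B_\rho}\zeta\,\Delta^2w\,dx=\int_{B_\rho}(u^p-v^p)\,\zeta\,dx.
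\end{equation}
When $u=\Phi$, the singularity is harmless because $m<k$. Indeed, $\Phi\in H^2_{\mathrm{loc}}(\R^n)$, the integrands
are $O(r^{-2m-4})$ with $2m+4<n$, and the boundary terms on $\partial B_\e$ are $O(\e^{n-4-2m})=o(1)$.

By strict convexity, $u^p-v^p\leq pu^{p-1}w$, with strict inequality near the origin, where $\zeta\geq w>0$. Using
first $\zeta\geq0$ and then $w\leq\zeta$, we get from \eqref{green} that
\begin{equation*}
\int_{\R^n}(\Delta\zeta)^2\,dx<p\int_{B_\rho}u^{p-1}w\,\zeta\,dx\leq p\int_{\R^n}u^{p-1}\zeta^2\,dx.
\end{equation*}
This contradicts \eqref{stab}.
\end{proof}

\section{Linear instability}\label{li}
To see that \eqref{sc} is necessary, we compare a stable solution with its own rescalings. Recall Rellich's inequality
\cite[section II.7]{Rell}, according to which
\begin{equation}\label{Rel}
\int_{\R^n}(\Delta\zeta)^2\,dx\geq Q_4(k)\int_{\R^n}|x|^{-4}\zeta^2\,dx \qquad\text{for all }\zeta\in H^2(\R^n).
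\end{equation}
The constant cannot be increased. Indeed, take $\zeta=(\psi_R-\psi)|x|^{-k}$ with $\psi$ as above. Since
$(\Delta|x|^{-k})^2=Q_4(k)|x|^{-n}$, both sides of \eqref{Rel} equal $Q_4(k)\,|S^{n-1}|\log R+O(1)$ as $R\to\infty$.

\begin{prop}\label{unst}
If some regular solution $\phi$ is linearly stable, then \eqref{sc} holds.
\end{prop}

\begin{proof}
For each $\la>0$, a change of variables shows that $\phi_\la(x)=\la^m\phi(\la x)$ is again a linearly stable regular
solution. For $\la<1$, Lemma \ref{comp} gives $\phi_\la<\phi$, that is,
\begin{equation*}
(\la r)^m\phi(\la r)<r^m\phi(r), \qquad r>0.
\end{equation*}
Thus $r^m\phi(r)$ increases to a limit $L\in(0,\infty]$. Equivalently, $\phi_\la(x)$ increases to $L|x|^{-m}$ as
$\la\to\infty$, for each $x\neq0$. Monotone convergence in \eqref{stab} now yields
\begin{equation*}
\int_{\R^n}(\Delta\zeta)^2\,dx\geq pL^{p-1}\int_{\R^n}|x|^{-4}\zeta^2\,dx \qquad\text{for all }\zeta\in H^2(\R^n).
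\end{equation*}
As the constant in \eqref{Rel} is sharp, $L$ is finite and $pL^{p-1}\leq Q_4(k)$.

By dominated convergence, the limit $L|x|^{-m}$ solves \eqref{ee} in the sense of distributions on
$\R^n\setminus\{0\}$. This means that $L\,Q_4(m)=L^p$. Hence $L^{p-1}=Q_4(m)$, and \eqref{sc} follows.
\end{proof}

\section{Linear stability}\label{ls}
To see that \eqref{sc} is sufficient, we compare a regular solution with the singular one.

\begin{prop}\label{st}
If \eqref{sc} holds, then every regular solution $\phi$ satisfies $\phi<\Phi$ and is linearly stable.
\end{prop}

\begin{proof}
Since $p>1$, condition \eqref{sc} rules out $m=k$, so $m<k$. It also says that $p\Phi^{p-1}\leq Q_4(k)|x|^{-4}$, so
$\Phi$ is linearly stable by \eqref{Rel}. Lemma \ref{comp} gives $\phi<\Phi$, and then \eqref{stab} for $\Phi$ implies
\eqref{stab} for $\phi$.
\end{proof}

\section{The main results}\label{mr}
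For the stability theorem of \cite{Ka}, it only remains to determine the values of $p$ that satisfy \eqref{sc}. We do
this by concavity, a device also used for the fractional problem in \cite{HIK}.

\begin{theorem}\label{main}
Let $n>4$ and $p\geq p_n$, and let $\phi$ be a regular solution of \eqref{ee}.
\begin{itemize}
\item[(a)] For $n\leq12$, the solution $\phi$ is linearly unstable.
\item[(b)] For $n\geq13$, equality holds in \eqref{sc} for exactly one exponent $p_c>p_n$. The solution $\phi$ is
linearly unstable when $p_n\leq p<p_c$ and linearly stable when $p\geq p_c$.
\end{itemize}
\end{theorem}

\begin{proof}
As $p$ increases through $[p_n,\infty)$, the number $m$ decreases through $(0,k]$. Since $p=(m+4)/m$, we have
\begin{equation*}
p\,Q_4(m)=F(m)\equiv(m+2)(m+4)(n-2-m)(n-4-m).
\end{equation*}
Put $H=Q_4(k)$. By Propositions \ref{unst} and \ref{st}, $\phi$ is linearly unstable exactly when $F(m)>H$.

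On $[0,k]$, the four factors of $F$ are positive and affine, so $\log F$ is concave. Also, $F(k)=p_nH>H$. For
$0\leq a<k$, it follows that
\begin{equation}\label{conc}
F(a)\geq H \quad\Longrightarrow\quad F>H \text{ on } (a,k].
\end{equation}
Finally, the ratio
\begin{equation*}
\frac{F(0)}{H}=\frac{128}{n^2}\left(1+\frac{2}{n-4}\right)
\end{equation*}
decreases with $n$. It equals $\frac{10}{9}$ for $n=12$ and $\frac{1408}{1521}$ for $n=13$.

\Case{1} If $n\leq12$, then $F(0)>H$, so $F>H$ on $(0,k]$ by \eqref{conc}. This proves (a).

\Case{2} If $n\geq13$, then $F(0)<H<F(k)$. Let $m_c$ be the smallest solution of $F=H$ in $(0,k)$. Then $F<H$ on
$[0,m_c)$, while $F>H$ on $(m_c,k]$ by \eqref{conc}. This proves (b) with $p_c=1+4/m_c$.
\end{proof}

The intersection theorem of \cite{Ka} is one more application of the comparison lemma.

\begin{theorem}\label{sep}
Let $n\geq13$ and $p\geq p_c$. Then
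\begin{itemize}
\item[(a)] every regular solution lies strictly below the singular solution \eqref{sing};
\item[(b)] of any two distinct regular solutions, one lies strictly below the other on all of $\R^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition \eqref{sc} holds, so Proposition \ref{st} gives (a) and shows that all regular solutions are linearly
stable. Let $u,v$ be two of them, labelled so that $u(0)\geq v(0)$. If $u(0)>v(0)$, then $u>v$ by Lemma \ref{comp}. If
$u(0)=v(0)$, the same lemma gives $u(x)>\la^mv(\la x)$ for $0<\la<1$. Letting $\la\to1$, we get $u\geq v$, and so
$u=v$ by symmetry.
\end{proof}

\end{document}
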